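\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FWMP}{\mathsf{FWMP}}
\newcommand{\BWMP}{\mathsf{BWMP}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Vr}{V_{\Diamond}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A Direct Solution of Stochastic Window Mean-Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a stochastic window mean-payoff game, Player~1 wants every loss of payoff, from some point on, to be made up within a number of steps that is either fixed in advance or only required to be bounded. For both variants, Doyen, Gaba, and Guha bounded the complexity of winning with positive probability, with probability~$1$, and with probability at least~$p$, as well as the memory that each player needs. We give a short proof of these bounds. It rests on one characterization: the value of the game is the least function that does not increase in expectation at probabilistic vertices and whose upper level sets are closed under an elementary non-stochastic operator. The same argument covers both variants and gives each player a single strategy that is optimal for all three problems.
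\end{abstract}

\section{Introduction}

Stochastic games on graphs describe a system (Player~1) that faces both an opponent (Player~2) and chance. Given an objective, one asks whether Player~1 can satisfy it with positive probability, almost surely, or with probability at least a given threshold. The first two problems are called qualitative and the third quantitative. Since a strategy is meant to be implemented, one also asks how much memory it needs.

A mean-payoff objective constrains only the limit of the average payoff, and so tolerates arbitrarily long periods of deficit. The window objectives of~\cite{CDRR15} exclude such periods. The fixed window objective $\FWMP(\ell)$ requires that eventually every deficit be made up within $\ell$ steps. The bounded window objective $\BWMP$ requires this for some~$\ell$, which may depend on the play.

\paragraph{Contributions.}
We give a new proof of the main result of Doyen, Gaba, and Guha~\cite[Theorems~6.5 and~6.9]{DGG25a}, which reads as follows for games with vertex set $V$.
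\begin{itemize}
\item For $\FWMP(\ell)$, the qualitative problems are solvable in polynomial time and the quantitative problem is in $\NP\cap\coNP$. Memory $\ell$ suffices for Player~1 and memory $|V|\cdot\ell$ for Player~2 (Theorem~\ref{thm:fixed}).
\item For $\BWMP$, all three problems are in $\NP\cap\coNP$. Player~1 needs no memory, while Player~2 may need infinite memory (Theorem~\ref{thm:bounded}).
\end{itemize}

The original proof has four stages. It first constructs winning strategies in non-stochastic games, following the recursive algorithms of~\cite{CDRR15}. It then transfers the strategies of Player~2 to stochastic games, using a pumping lemma, a transformation of Mealy machines and, for $\BWMP$, a further argument in phases. Next it solves the qualitative problems by two more recursive algorithms, which rely on Martin's determinacy theorem~\cite{Mar98} and on a zero-one law for prefix-independent objectives~\cite{Cha07}. Finally, it obtains the quantitative results from the value-class reduction of~\cite{CHH09}.

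We instead identify the value directly. We define an operator $S$ on sets of vertices by a single loop that deletes one vertex at a time. We call a function $f\colon V\to[0,1]$ a \emph{barrier} if its upper level sets are fixed by $S$ and it does not increase in expectation at probabilistic vertices. Player~2 can keep the probability of the objective at or below any barrier. Player~1 can attain the least barrier, because whatever obstructs the construction of her strategy also allows the barrier to be lowered. This proves determinacy, optimality, and the memory upper bounds together (Theorem~\ref{thm:value}), and the complexity bounds follow from the same characterization.

The proof uses no subgame recursion, no determinacy theorem, no zero-one law, no reduction of the quantitative problem to the qualitative ones, and no earlier result on window objectives. Its probabilistic tool is the convergence of bounded martingales. The only result on games that we import is that energy games are in $\NP\cap\coNP$, and it is used only for the complexity of $\BWMP$.

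\paragraph{Related work.}
Window mean-payoff objectives were solved for non-stochastic games in~\cite{CDRR15}, for Markov decision processes in~\cite{BDOR20}, and for stochastic games in~\cite{DGG25a}. The last paper also contains memory lower bounds for $\FWMP(\ell)$ and a transfer theorem for other prefix-independent objectives, which we neither use nor revisit. Values of games with prefix-independent objectives are analysed in~\cite{CHH09,GH10,DGG25b}. These methods take a solution of the qualitative problems as input, whereas the definition of a barrier involves no stochastic game.

Several of our ingredients are adapted from earlier work. Recurrence~\eqref{eq:rec} is the good-window recurrence of~\cite{CDRR15}, in the corrected form of~\cite{BHR16,DGG25a}, with boundary values added. Two devices come from~\cite[Section~4]{DGG25a}: Player~1 resets a counter without knowing exactly when a window has closed, and Player~2 remembers a region together with a counter. Asking for a longer open window after each success is the method of~\cite{CHH09}. Our ladders are the live and self-consistent permutations that Gimbert and Horn~\cite{GH09} introduced for reachability games, with $S$ in place of the deterministic attractor. For reachability games it is also classical to describe the value as a least fixed point, to lower an upper bound on a set of vertices (as in the deflation of~\cite{KKKW18}), and to guess the value and verify it~\cite{Con92}. What we add is the notion of a barrier, which lets these ideas apply directly to window objectives.

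\paragraph{Outline.}
Sections~\ref{sec:prelim} and~\ref{sec:window} contain the definitions. Section~\ref{sec:nonstoch} introduces the operator $S$. Section~\ref{sec:value} shows that the value is the least barrier, and Section~\ref{sec:solve} derives the two theorems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Stochastic games.}
A \emph{stochastic game} consists of a finite directed graph $(V,E)$, a partition $(V_1,V_2,\Vr)$ of $V$, a probability function $\PP$, and rational payoffs $w$ on the edges. Every vertex $v$ has a nonempty set $E(v)$ of successors. A token is moved along the edges, by Player~$i$ from $V_i$ and by chance from the \emph{probabilistic} vertices $\Vr$. For $v\in\Vr$, chance uses the rational distribution $\PP(v)$, whose support is $E(v)$. Payoffs and probabilities are written in binary. Only the signs of sums of payoffs will matter, so we clear denominators and assume that payoffs are integers.

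We put $n=|V|$. For $f\colon V\to[0,1]$ and $v\in\Vr$, we write $\PP f(v)=\sum_u\PP(v)(u)\,f(u)$. We abbreviate $\{v\in V\mid f(v)\ge r\}$ to $\{f\ge r\}$, and similarly for other comparisons.

\paragraph{Plays and strategies.}
A \emph{play} is an infinite path $v_0v_1\cdots$, and an \emph{objective} is a Borel set of plays. A \emph{strategy} of Player~$i$ chooses a successor after every finite path that ends in $V_i$. As in~\cite{DGG25a}, strategies are deterministic; our optimality proofs apply unchanged if the opponent randomizes. A strategy has \emph{memory} $m$ if it is computed by a Mealy machine with at most $m$ states. Such a machine reads the play vertex by vertex. Its state and the vertex read determine its next state and, at the player's own vertices, the move. A strategy with memory~$1$ is \emph{memoryless}.

\paragraph{Values.}
Two strategies $\sigma_1,\sigma_2$ and an initial vertex $v$ induce a probability measure $\Pr_v^{\sigma_1,\sigma_2}$ on plays. A function $f$ is the \emph{value} for an objective $\varphi$, and $\sigma_1,\sigma_2$ are \emph{optimal}, if
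\[
\Pr\nolimits_v^{\tau_1,\sigma_2}(\varphi)\;\le\; f(v)\;\le\;\Pr\nolimits_v^{\sigma_1,\tau_2}(\varphi)
\]
for all vertices $v$ and all strategies $\tau_1,\tau_2$. We do not assume that these exist.

We use the martingale convergence theorem in the following form. If $f\colon V\to[0,1]$ and $(f(v_t))_{t\ge0}$ is a supermartingale, then it converges almost surely to a limit $f_\infty$ with $\EE f_\infty\le f(v_0)$. For a submartingale, the same holds with $\EE f_\infty\ge f(v_0)$. Since $V$ is finite, convergence means that $f(v_t)$ is eventually constant.

\section{Window mean payoff}\label{sec:window}

The \emph{total payoff} of a path is $\TP(v_0\cdots v_k)=\sum_{j<k}w(v_j,v_{j+1})$. The path is an \emph{open window of length $k$} if $\TP(v_0\cdots v_j)<0$ for all $1\le j\le k$. For an integer $\ell\ge1$, a play satisfies $\FWMP(\ell)$ if only finitely many of its positions start an open window of length $\ell$. A play satisfies $\BWMP$ if it satisfies $\FWMP(\ell)$ for some $\ell$. Neither objective is affected by adding or removing a finite prefix.

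To treat the two together, we fix $\ell\in\{1,2,\dots\}\cup\{\infty\}$ and let
\[
\varphi=\FWMP(\ell)\ \text{ if }\ell<\infty,\qquad\qquad \varphi=\BWMP\ \text{ if }\ell=\infty .
\]

\paragraph{Decision problems.}
The input is a game, a vertex $v$ and, for $\FWMP(\ell)$, the length $\ell$ in unary, as in~\cite{DGG25a}. The \emph{positive} (resp.\ \emph{almost-sure}) problem asks whether some $\sigma_1$ ensures $\Pr_v^{\sigma_1,\sigma_2}(\varphi)>0$ (resp.\ $=1$) for all $\sigma_2$. The \emph{quantitative} problem asks whether $\sup_{\sigma_1}\inf_{\sigma_2}\Pr_v^{\sigma_1,\sigma_2}(\varphi)\ge p$ for a given rational $p$.

Once we have a value $f$ and optimal strategies, these problems ask whether $f(v)>0$, $f(v)=1$, and $f(v)\ge p$. Moreover, an optimal strategy of either player then wins positively, almost surely, or with a given probability from every vertex where that player can do so.

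\section{Non-stochastic window mean-payoff games with a target}\label{sec:nonstoch}

In this section, probabilistic vertices are treated like vertices of Player~2.

\subsection{Shelters and closed sets}

Given $X\subseteq Y\subseteq V$, define $c_k,d_k\colon V\to\mathbb{Z}\cup\{\pm\infty\}$ for integers $k\ge0$ by $c_0=0$ and
\begin{equation}\label{eq:rec}
\begin{aligned}
d_k(v)&=\begin{cases}+\infty&\text{if }v\in X,\\ \max\{0,c_k(v)\}&\text{if }v\in Y\setminus X,\\ -\infty&\text{if }v\notin Y,\end{cases}\\[1ex]
c_{k+1}(v)&=\begin{cases}\max_{u\in E(v)}\,\bigl(w(v,u)+d_k(u)\bigr)&\text{if }v\in V_1,\\ \min_{u\in E(v)}\,\bigl(w(v,u)+d_k(u)\bigr)&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}
Informally, $c_k(v)$ is the largest deficit that Player~1 can surely make up within $k$ moves from $v$ without leaving $Y$, where entering the target $X$ cancels any deficit. By induction on $k$, the values $c_k(v)$ and $d_k(v)$ do not decrease when $X$ or $Y$ grows. Since $d_0\le d_1$, induction also gives $d_0\le d_1\le d_2\le\cdots$ and $c_1\le c_2\le\cdots$.

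\begin{defi}\label{def:S}
A vertex $v\in Y\setminus X$ is \emph{exposed} in $(X,Y)$ if $c_k(v)<0$ for every integer $k$ with $1\le k\le\ell$. The set $Y$ is a \emph{shelter} for $X$ if no vertex is exposed in $(X,Y)$.

Given $X$, start from $Y=V$ and, as long as some vertex is exposed in $(X,Y)$, delete from $Y$ the first such vertex in a fixed order of $V$. The resulting shelter is denoted by $S(X)$. The set $X$ is \emph{closed} if $S(X)=X$.
\end{defi}

\begin{lem}\label{lem:closed}
\begin{enumerate}
\item If $Y'$ is a shelter for some $X'\subseteq X$, then $Y'\subseteq S(X)$. Hence $S$ is monotone, and intersections of closed sets are closed.
\item Let $X$ be closed and $v\notin X$. If $v\in V_1$, then $v$ has no successor in $X$. Otherwise, $v$ has a successor outside $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first vertex of $Y'$ to be deleted would be exposed in $(X,Y)$ for some $Y\supseteq Y'$. By monotonicity of $c_k$, it would also be exposed in $(X',Y')$, which is impossible. Taking $Y'=S(X')$ shows that $S$ is monotone. For closed sets $X_i$, this gives $S(\bigcap_i X_i)\subseteq\bigcap_i S(X_i)=\bigcap_i X_i$.

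(2) If this fails, then $c_1(v)=+\infty$ for the pair $(X,X\cup\{v\})$. So $X\cup\{v\}$ is a shelter for $X$, and $v\in S(X)$ by~(1), a contradiction.
\end{proof}

\subsection{Memory requirement for Player 1}

\begin{lem}\label{lem:defend}
Let $X\subseteq V$ and $U=S(X)\setminus X$. Player~1 has a Mealy machine on $U$, with $\ell$ states if $\ell<\infty$ and one state if $\ell=\infty$, such that the following hold when she follows it from any state.
\begin{enumerate}
\item Every move from $U$, whoever makes it, leads into $S(X)$.
\item Every play that stays in $U$ satisfies $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
Use $c_k,d_k$ for the pair $(X,S(X))$. No vertex is exposed, so $c_m\ge0$ on $U$ for some integer $m\ge1$, and we take $m=\ell$ if $\ell<\infty$. On reading $v\in U$, the machine will select an index $k\ge1$ with $c_k(v)\ge0$. If $v\in V_1$, it moves to a successor that attains the maximum defining $c_k(v)$. Whoever owns $v$, the next vertex $u$ then satisfies
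\begin{equation}\label{eq:good}
0\le d_k(v)=c_k(v)\le w(v,u)+d_{k-1}(u).
\end{equation}
In particular $d_{k-1}(u)>-\infty$, which proves~(1). It remains to select $k$ so that~(2) holds.

\emph{Case $\ell<\infty$.} The states are $0,\dots,\ell-1$. On reading $v$ in state $k$, the machine first \emph{resets} $k$ to $\ell$ if $d_k(v)=0$, as is always the case when $k=0$. Now $k\ge1$ and $c_k(v)\ge0$. The machine selects this index and goes to state $k-1$.

Take any position of a play that stays in $U$. The next reset comes between $1$ and $\ell$ moves later. Chain the inequalities~\eqref{eq:good} up to that reset, where the term $d_{k-1}(u)$ is $0$. This shows that these moves have nonnegative total payoff. Thus the play has no open window of length~$\ell$.

\emph{Case $\ell=\infty$.} Let $h=d_m$. At $v$, select the least index $k(v)\in\{1,\dots,m\}$ with $c_{k(v)}(v)=h(v)$. This needs no memory. For a move $(v,u)$ within $U$ we have $d_{k(v)-1}(u)\le h(u)$, and by minimality of $k(u)$,
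\begin{equation}\label{eq:rank}
d_{k(v)-1}(u)=h(u)>0\quad\text{implies}\quad k(u)<k(v).
\end{equation}
Consider a play that stays in $U$. If $h$ were $+\infty$ at some position, then by~\eqref{eq:good} and~\eqref{eq:rank} it would remain so while the index decreased forever. So $h$ has a finite maximum $H$ along the play.

Let $v_0\cdots v_j$ be an open window in the play, and put $a_i=\TP(v_0\cdots v_i)+h(v_i)$. By~\eqref{eq:good}, these integers satisfy $0\le a_0\le\dots\le a_j\le H$. For $i\ge1$ we have $h(v_i)>a_i\ge0$. Hence, by~\eqref{eq:good} and~\eqref{eq:rank}, a move that does not increase $a_i$ decreases $k(v_i)$. The pairs $(a_i,k(v_i))$ are therefore distinct, so $j<(H+1)m$. Thus the play satisfies $\BWMP$.
\end{proof}

\section{Reducing stochastic games to closed sets}\label{sec:value}

\begin{defi}\label{def:barrier}
A function $f\colon V\to[0,1]$ is a \emph{barrier} if
\begin{itemize}
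\item[(B1)] $\{f\ge r\}$ is closed for every $r\in[0,1]$, and
\item[(B2)] $f(v)\ge\PP f(v)$ for every $v\in\Vr$.
\end{itemize}
\end{defi}

Since $V$ is finite, (B1) implies that $\{f>r\}$ is closed for $0\le r<1$. The constant function~$1$ is a barrier. The pointwise infimum $f^*$ of all barriers is again a barrier. Indeed, $\{f^*\ge r\}$ is the intersection of the closed sets $\{f\ge r\}$, and every barrier $f$ satisfies $f(v)\ge\PP f(v)\ge\PP f^*(v)$ for $v\in\Vr$.

\begin{thm}\label{thm:value}
The least barrier $f^*$ is the value for $\varphi$, and both players have optimal strategies. If $\ell<\infty$, these can be chosen with memory $\ell$ for Player~1 and $n\ell$ for Player~2. If $\ell=\infty$, the strategy of Player~1 can be chosen memoryless.
\end{thm}

The proof follows Lemma~\ref{lem:ladder}.

\subsection{A strategy for Player 2}

\begin{lem}\label{lem:upper}
For every barrier $f$, Player~2 has a strategy $\sigma_2$, with memory $n\ell$ if $\ell<\infty$, such that $\Pr_v^{\tau_1,\sigma_2}(\varphi)\le f(v)$ for all $v$ and $\tau_1$.
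\end{lem}

\begin{proof}
For a vertex $u$ with $f(u)<1$, the set $X_u=\{f>f(u)\}$ is closed. So $u$ is deleted in the computation of $S(X_u)$. Let $Y_u$ be the set from which it is deleted, and let
\[
Z_u=\{v\in Y_u\mid f(v)=f(u)\}.
\]
Then $u\in Z_u\subseteq Y_u\setminus X_u$, and $u$ is exposed in $(X_u,Y_u)$.

\emph{The strategy.} An \emph{attack} from $u$ with a finite horizon $k\le\ell$ lasts until $k$ moves have been made or the token leaves $Z_u$. It uses $c_i,d_i$ for the pair $(X_u,Y_u)$. Suppose that the token is at $v\in Z_u\setminus V_1$ with $i\ge1$ moves left. The \emph{preferred} successor is a fixed successor $v'\notin X_u$ that attains the minimum defining $c_i(v)$. One exists because $v$ has a successor outside $X_u$ (Lemma~\ref{lem:closed}) and $d_{i-1}=+\infty$ on $X_u$. At his own vertices, Player~2 moves to the preferred successor. The attack \emph{succeeds} if it traces an open window of length $k$.

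Whenever no attack is running, including at the vertex where one has just ended, $\sigma_2$ starts an attack from the current vertex, provided that $f<1$ there. Where $f=1$, it makes a fixed arbitrary move. If $\ell<\infty$, the horizon is always $\ell$. It then suffices to store the origin $u$ and the number of moves left after the current one, with $0$ when no attack is running. The set of states is thus $V\times\{0,\dots,\ell-1\}$. If $\ell=\infty$, the horizon is one more than the number of successes so far. In both cases, a play with infinitely many successes violates $\varphi$.

\emph{One attack.} Suppose that chance also picks preferred successors during an attack from $u$. Then every move $(v,v')$ made with $i$ moves left satisfies $w(v,v')+d_{i-1}(v')\le c_i(v)\le d_i(v)$. If the attack traces a path $u=u_0u_1\cdots u_k$ inside $Z_u$, chaining these inequalities gives
\[
\TP(u_0\cdots u_j)\;\le\;\TP(u_0\cdots u_j)+d_{k-j}(u_j)\;\le\; c_k(u)\;<\;0\qquad(1\le j\le k),
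\]
so the attack succeeds. Otherwise the token leaves $Z_u$. Then either $f$ changes, or the attack ends at a vertex $u'$ with $X_{u'}=X_u$ that was deleted before $u$. The last outcome cannot occur $n$ times in a row.

\emph{Repeated attacks.} Fix $v$ and $\tau_1$. By \emph{progress} we mean a success or a change of $f$. Let $\mu$ be the least positive transition probability, with $\mu=1$ if $\Vr=\emptyset$. Condition on a finite history at whose end an attack with horizon $k$ starts. Until progress occurs, attacks with the same horizon follow one another. By the previous paragraph, each block of $n$ of them brings progress with conditional probability at least $\mu^{nk}$. So progress occurs almost surely. As there are countably many histories, almost surely every start of an attack is followed by progress.

No move of Player~1 increases $f$, by Lemma~\ref{lem:closed}(2), and no move of $\sigma_2$ does, by construction. With (B2), this makes $f(v_t)$ a supermartingale, so it is almost surely eventually equal to a constant $f_\infty$. If $f_\infty<1$, then infinitely many attacks start while $f$ changes only finitely often. Almost every such play thus has infinitely many successes. Therefore
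\[
\Pr(\varphi)\le\Pr(f_\infty=1)\le\EE f_\infty\le f(v).\qedhere
\]
\end{proof}

\subsection{A strategy for Player 1}

\begin{defi}\label{def:ladder}
A \emph{ladder} for $f\colon V\to[0,1]$ is a chain $\emptyset=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_m=\{f>0\}$, with $m\ge0$, that has the following properties. On each \emph{layer} $L_i=X_i\setminus X_{i-1}$ the function $f$ has a constant value $r_i$, with $r_1\ge\dots\ge r_m$. Moreover, each layer is
\begin{itemize}
\item a \emph{shelter layer}: $X_i=S(X_{i-1})$; or
\item a \emph{chance layer}: $L_i=\{v\}$, where $v\in\Vr$ has a successor in $X_{i-1}$ and $f(v)=\PP f(v)$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:lower}
If $f$ has a ladder, then Player~1 has a strategy $\sigma_1$, with memory $\ell$ if $\ell<\infty$ and memoryless if $\ell=\infty$, such that $\Pr_v^{\sigma_1,\tau_2}(\varphi)\ge f(v)$ for all $v$ and $\tau_2$.
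\end{lem}

\begin{proof}
On a shelter layer $L_i$, Player~1 follows the machine of Lemma~\ref{lem:defend} for $X_{i-1}$. These machines work from any state, so they can share one set of states. Elsewhere she keeps the state and makes a fixed arbitrary move.

From a shelter layer $L_i$ the token moves into $X_i$, where $f\ge r_i$. On chance layers $f=\PP f$, and outside the layers $f=0$. So $f(v_t)$ is a submartingale. Also, almost surely, if a probabilistic vertex is visited infinitely often, then so are all its successors.

Consider a play with this property and with $f_\infty>0$. Let $i$ be the least index such that $L_i$ is visited infinitely often. Since $X_{i-1}$ is visited finitely often, $L_i$ is not a chance layer. So all moves from $L_i$ lead into $L_i\cup X_{i-1}$, and the play eventually stays in $L_i$. By Lemma~\ref{lem:defend}, it satisfies $\varphi$. Therefore
\[
\Pr(\varphi)\ge\Pr(f_\infty>0)\ge\EE f_\infty\ge f(v).\qedhere
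\]
\end{proof}

\begin{lem}\label{lem:ladder}
The least barrier has a ladder.
\end{lem}

\begin{proof}
Write $f=f^*$. We add layers one at a time, always among the remaining vertices where $f$ is largest. Let $X\subsetneq\{f>0\}$ be the union of the layers so far. Let $r>0$ be the maximum of $f$ outside $X$, and let $R=\{f=r\}\setminus X$. We must find a layer inside $R$.

The set $X\cup R=\{f\ge r\}$ is closed, so it contains $S(X)$. If $X$ is not closed, then $S(X)\setminus X$ is the required layer. Suppose now that $X$ is closed and that no vertex of $R$ can serve as a chance layer. Let $g$ equal $r-\varepsilon$ on $R$ and $f$ elsewhere, where $0<\varepsilon<r$ and $f$ takes no value in $[r-\varepsilon,r)$. We claim that $g$ is a barrier for small $\varepsilon$, which contradicts the minimality of $f$.

For (B1), the set $\{g\ge s\}$ is $X$ if $r-\varepsilon<s\le r$, and is $\{f\ge s\}$ otherwise. For (B2), let $v\in\Vr$ and note that $\PP g(v)\le\PP f(v)$. This settles the case $v\notin R$ and, for small $\varepsilon$, the case $f(v)>\PP f(v)$. In the remaining case, $v\in R$ has no successor in $X$, since it cannot serve as a chance layer. As $g\le r-\varepsilon$ outside $X$, we get $\PP g(v)\le r-\varepsilon=g(v)$.
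\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
The function $f^*$ is a barrier, and it has a ladder by Lemma~\ref{lem:ladder}. Apply Lemmas~\ref{lem:upper} and~\ref{lem:lower} to it.
\end{proof}

\begin{exa}
Let $a$ and $b$ be absorbing vertices whose loops have payoffs $0$ and $-1$. Let $s\in V_2$ have a loop with payoff $0$ and an edge with payoff $-1$ to $t\in\Vr$. From $t$, the token moves to each of $a,b,s$ with probability $1/3$ and payoff $0$. Put $f(a)=1$, $f(s)=f(t)=1/2$, and $f(b)=0$. For every $\ell$, the sets $\{a\}$, $\{a,s,t\}$, and $V$ are closed, and $f(t)=\PP f(t)$. So $f$ is a barrier. It has a ladder, consisting of the shelter layer $\{a\}$, the chance layer $\{t\}$, and the shelter layer $\{s\}$. Hence $f$ is the value.
\end{exa}

\begin{rem}
The sure-almost-sure property, on which~\cite{DGG25a} is built, is the special case $f=0$. Suppose that Player~2 wins from every vertex when he also controls $\Vr$. Then $S(\emptyset)=\emptyset$ by Lemma~\ref{lem:defend}, so $0$ is a barrier. By Lemma~\ref{lem:upper}, he wins almost surely from every vertex of the stochastic game.
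\end{rem}

\section{Solving stochastic window mean-payoff games}\label{sec:solve}

We first solve the three problems with a subroutine for $S$, and then implement the subroutine for each objective.

\begin{lem}\label{lem:qual}
The sets $\{f^*>0\}$ and $\{f^*=1\}$ can be computed in polynomial time with $O(n^2)$ calls to $S$.
\end{lem}

\begin{proof}
For $Y\subseteq V$, let $\Phi(Y)$ be the least closed set $X$ that contains every $v\in\Vr$ with $E(v)\subseteq Y$ and $E(v)\cap X\neq\emptyset$. It is obtained from $\emptyset$ by applying $S$ and adding such vertices until nothing changes, which takes $O(n)$ calls. The map $\Phi$ is monotone. Fix a ladder for $f^*$, and observe two facts.
\begin{itemize}
\item[(a)] If $f^*\ge r$ on $Y$, where $0\le r<1$, then $\Phi(Y)\subseteq\{f^*>r\}$. Indeed, this set is closed. By (B2), it contains every $v\in\Vr$ that has all its successors in $Y$ and one in $\{f^*>r\}$.
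\item[(b)] If the chance layers among $L_1,\dots,L_j$ have all their successors in $Y$, then $X_j\subseteq\Phi(Y)$. This follows by induction along the ladder, since $S$ is monotone.
\end{itemize}
Taking $Y=V$, $r=0$, and $j=m$ gives $\{f^*>0\}=\Phi(V)$.

The set $A=\{f^*=1\}$ is one of the $X_j$. A chance layer $\{v\}\subseteq A$ has $\PP f^*(v)=1$, so $E(v)\subseteq A$. By~(b), we have $A\subseteq\Phi(A)$. Hence the sequence $V\supseteq\Phi(V)\supseteq\Phi^2(V)\supseteq\cdots$ reaches, within $n$ steps, a set $Y=\Phi(Y)$ that contains $A$. If $f^*$ had a minimum $r<1$ on $Y$, then~(a) would give $Y\subseteq\{f^*>r\}$, which is absurd. So $Y=A$.
\end{proof}

\begin{lem}\label{lem:quant}
The function $f^*$ is rational and has polynomial bit size. It can be guessed and verified in nondeterministic polynomial time with $O(n)$ calls to $S$.
\end{lem}

\begin{proof}
Consider the polytope of all $g\in[0,1]^V$ that satisfy (B2) together with
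\[
g(u)\le g(v)\ \text{ whenever }f^*(u)\le f^*(v),\qquad\quad g(v)=1\ \text{ whenever }f^*(v)=1 .
\]
For such a $g$, every set $\{g\ge r\}$ with $r\in[0,1]$ has the form $\{f^*\ge s\}$ with $s\in[0,1]$. So $g$ is a barrier. Thus $f^*$ is the coordinatewise least point of the polytope, and hence an extreme point. It is therefore the unique solution of $n$ of the defining constraints taken as equations, and Cramer's rule bounds its size.

Now guess a function $f$ of this size and a chain of sets. Check that the chain is a ladder for $f$ and that $f$ is a barrier; for (B1), it suffices to test $r\in f(V)\cup\{1\}$. By Lemma~\ref{lem:ladder}, some guess passes. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, every $f$ that passes is the value, which is $f^*$.
\end{proof}

\subsection{Fixed window mean-payoff objective}

\begin{thm}\label{thm:fixed}
For stochastic games with objective $\FWMP(\ell)$, the positive and almost-sure problems are solvable in polynomial time, and the quantitative problem is in $\NP\cap\coNP$. Player~1 has an optimal strategy with memory $\ell$, and Player~2 has one with memory $|V|\cdot\ell$.
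\end{thm}

\begin{proof}
The strategies are given by Theorem~\ref{thm:value}. Recurrence~\eqref{eq:rec} finds the exposed vertices with $O(|E|\,\ell)$ operations, and its finite values are at most $\ell\cdot\max|w|$ in absolute value. So $S$ is computable in polynomial time, and Lemma~\ref{lem:qual} settles the qualitative problems. By Lemma~\ref{lem:quant}, both $f^*(v)\ge p$ and $f^*(v)<p$ are $\NP$ properties.
\end{proof}

\subsection{Bounded window mean-payoff objective}

An \emph{energy game} is a finite non-stochastic two-player game with integer edge weights, an initial vertex, and an initial credit $e\ge0$, with numbers written in binary. Each move adds its weight to the credit, and the protagonist wins if the credit is never negative. Deciding whether he has a winning strategy is in $\NP\cap\coNP$~\cite{BFLMS08}. The next proof observes that~\eqref{eq:rec} is the usual value iteration for such a game (compare~\cite{BCDGR11}).

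\begin{lem}\label{lem:energy}
For $\ell=\infty$, the operator $S$ is computable in polynomial time with an oracle for energy games.
\end{lem}

\begin{proof}
We must test whether $v$ is exposed in $(X,Y)$. Recall that $d_k$ is nondecreasing in $k$ and that $E(v)$ is finite. So $v$ is exposed exactly when the condition
\[
d_k(u)\le e\ \text{ for all }k,\qquad\text{where }e=-1-w(v,u),
\]
holds for every successor $u$ (if $v\in V_1$) or for some successor $u$ (otherwise). This condition is trivial to decide unless $u\in Y\setminus X$ and $e\ge0$.

For that case, form an energy game on $V$ in which the protagonist owns $V_2\cup\Vr$. An edge from $Y\setminus X$ has weight $-w$ if it ends in $Y$, and weight $0$ otherwise. Every vertex outside $Y\setminus X$ has only a loop, of weight $-1$ on $X$ and of weight $0$ outside $Y$.

For all $u\in Y\setminus X$ and $e\ge0$, we have $d_k(u)\le e$ if and only if the protagonist, starting at $u$ with credit $e$, can avoid $X$ and keep the credit nonnegative for $k$ moves. This follows by induction on $k$: by~\eqref{eq:rec}, the inequality $d_{k+1}(u)\le e$ says that he can force a move to some $u'$ with $d_k(u')\le e-w(u,u')$. Since the graph is finitely branching, he can do this for every $k$ if and only if he can do it forever, that is, if and only if he wins the energy game.
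\end{proof}

\begin{thm}\label{thm:bounded}
For stochastic games with objective $\BWMP$, the positive, almost-sure, and quantitative problems are in $\NP\cap\coNP$. Player~1 has a memoryless optimal strategy. Player~2 has an optimal strategy, but in some games he has none with finite memory.
\end{thm}

\begin{proof}
A nondeterministic machine can simulate each oracle call of Lemma~\ref{lem:energy} by guessing the answer together with a certificate for that answer. Lemma~\ref{lem:quant} then places the three problems and their complements in $\NP$. The optimal strategies are given by Theorem~\ref{thm:value}.

The need for infinite memory was observed in~\cite{CDRR15}, and two vertices $a,b\in V_2$ suffice to show it. Take the edges $(a,b)$, $(b,b)$, and $(b,a)$, with payoffs $-1$, $0$, and $+1$. Player~2 violates $\BWMP$ by taking the loop $j$ times after the $j$th visit to $a$, so the value is $0$. A finite-memory strategy produces an ultimately periodic play. Such a play either ends up staying at $b$ or returns to $a$ at bounded intervals, and in both cases it satisfies $\BWMP$.
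\end{proof}

\end{document}
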